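\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\no}{\mathrm{no}}
\newcommand{\Hp}{H_{\mathrm{par}}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}

\begin{document}
\title{Prime-power congruences in half-integral weight and the $\ell$-adic Abel--Jacobi map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the principal part of a weakly holomorphic modular form of half-integral weight belongs to a form satisfying the Hecke congruences modulo all powers of a prime $\ell$. The level, the eta-quotient multiplier and the weight $\kappa/2\ge3/2$ are arbitrary. The only obstruction is a cusp form that is non-ordinary at $\ell$, and every non-ordinary cusp form occurs as an obstruction. Thus the congruences can always be achieved if and only if all cusp forms in the space are ordinary. The Shimura lifts of the obstruction are the $\ell$-adic Abel--Jacobi images of Heegner cycles. In weight $3/2$, the congruences at a single supersingular prime detect the vanishing of the central derivative of a twisted $L$-function.
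\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}
Many generating functions in the theory of partitions are modular or mock modular forms of half-integral weight with poles at the cusps. Their coefficients often satisfy congruences modulo every power of a prime. The model is the theorem of Ahlgren, Bringmann, and Lovejoy \cite{ABL} that
\[
\spt\left(\frac{\ell^{2m}n+1}{24}\right)\equiv0\pmod{\ell^m}\qquad\text{if }\ell\ge5\text{ and }\left(\frac{-n}{\ell}\right)=1.
\]
Wang \cite{Wang} recently proved such congruences for forms with eta-quotient multipliers under two main hypotheses. One is a sign condition on the poles. The other is a dimension inequality, which in weight at least $5/2$ forces the modular curve to have genus zero and the space to contain no cusp forms. We keep the first hypothesis, drop the second, and find the necessary and sufficient condition that replaces it.

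Several earlier works treat situations in which cusp forms are present. Bringmann, Guerzhoy, and Kane \cite{BGK} obtained holomorphic forms of half-integral weight as $\ell$-adic limits of weakly holomorphic ones; see also \cite{Guerzhoy}. Pasol and Zudilin \cite{PZ} used the Shimura lift to pass from congruences in half-integral weight to congruences for meromorphic forms. Congruences of Atkin--Swinnerton-Dyer type for meromorphic forms, in the cohomological style of Scholl \cite{Scholl}, appear in \cite{ALS,Bordignon}. On the archimedean side, Bruinier and Ono \cite{BO} showed that Heegner points govern the algebraicity of the coefficients of harmonic Maass forms. Our Theorem~\ref{thm:AJ} is an $\ell$-adic counterpart of their result, valid in every weight.

We mostly follow the notation of \cite{Wang}. Let $g=\prod_{\delta\mid N}\eta(\delta\tau)^{r_\delta}$ have multiplier $\nu_g$, and put $r=\sum r_\delta$, $R=\sum\delta r_\delta$, $\Delta=\prod\delta^{r_\delta}$. Let $\kappa\ge3$ be odd with $\kappa\equiv-r\pmod4$, and put
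\[
\lambda=\frac{\kappa-1}2,\qquad w=\kappa-2.
\]
Throughout, $\ell\nmid N$ is an odd prime, and $3\mid R$ if $\ell=3$. Let $d=24$ if $\ell\ge5$ and $d=8$ if $\ell=3$, and set
\[
\epsilon(x)=\left(\frac{(-1)^\lambda(d/8)\Delta x}{\ell}\right).
\]
Fix an embedding $\overline{\mathbb Q}\subset\Ql$ and the valuation with $v(\ell)=1$. Let $\M^!$ be the $\Ql$-span of the forms in $M^!_{\kappa/2}(\Gamma_0(N),\overline\nu_g)$ with algebraic coefficients, and let $\M$ be its holomorphic subspace. Quotients of theta functions are allowed for $g$, so all of Shimura's spaces with real character are included. For a sequence of $q$-series or numbers, $x_m=O(\ell^{em})$ means that every coefficient of $x_m$ has valuation at least $em-C$, with $C$ independent of $m$.

At the cusp $1/c$, of width $h_c$, write $f\in\M^!$ as $\sum a_c(n)q^{n/(dh_c)}$. At infinity write $f=\sum a(n)q^{n/d}$. Fix $\chi\in\{1,-1\}$, and let $\M^!_\chi$ be the space of $f\in\M^!$ such that, at every cusp,
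\begin{equation}\tag{W}\label{eq:W}
n<0,\quad a_c(n)\ne0\quad\Longrightarrow\quad\epsilon(h_cn)=\chi.
\end{equation}
This is the sign condition of \cite{Wang}. Let $T=T(\ell^2)$ be the Hecke operator. Define $T_{-1}=0$, $T_0=1$, $T_{m+1}=TT_m-\ell^wT_{m-1}$, and
\[
\mu=\chi\ell^{\lambda-1},\qquad F_m(f)=T_mf-\mu T_{m-1}f.
\]
For $e\le w$, we say that $f$ \emph{satisfies the Hecke congruences with exponent $e$} if $F_m(f)=O(\ell^{em})$. By \cite[Lemma 23]{Wang}, this implies, uniformly in $n$,
\begin{equation}\label{eq:coeff}
a(\ell^{2m}n)=O(\ell^{em})\quad\text{if }\epsilon(n)=\chi,\qquad
a(\ell^{j+2}n)-\mu a(\ell^jn)=O(\ell^{ej/2}).
\end{equation}
With the \emph{full exponent} $e=w$, a nonzero multiple of $f$ satisfies exactly the congruences of \cite[Theorem 1]{Wang}.

Let $\N\subset\M$ be the \emph{non-ordinary part}: the sum of the generalized eigenspaces of $T$ whose eigenvalues have positive valuation. It consists of cusp forms, and $T$ is diagonalizable on it. The first theorem attaches to $f$ an obstruction in $\N$, which depends only on the principal part of $f$.

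\begin{theorem}\label{thm:obstruction}
Let $f\in\M^!_\chi$. There is a unique $\Omega(f)\in\N$ such that, for some $u\in\M$,
\begin{equation}\label{eq:normal}
F_m(f-u)=T_{m-1}\Omega(f)+O(\ell^{wm}).
\end{equation}
Let $s(f)$ be the maximum of $\min\{v(a),w/2\}$ over the eigenvalues $a$ of $T$ occurring in $\Omega(f)$, with $s(f)=0$ if $\Omega(f)=0$. Then the largest exponent with which a form in $f+\M$ satisfies the Hecke congruences is $w-s(f)$.
\end{theorem}

Thus half of the full exponent can always be attained, and all of it can be attained exactly when $\Omega(f)=0$. The second theorem shows that no smaller obstruction space will do.

\begin{theorem}\label{thm:surjective}
For either sign $\chi$, the linear map $\Omega\colon\M^!_\chi\to\N$ is surjective.
\end{theorem}

The two theorems together give the exact replacement for the dimension inequality.

\begin{corollary}\label{cor:criterion}
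The following are equivalent.
\begin{enumerate}
\item For every $f\in\M^!_\chi$, some form with the same principal parts satisfies the Hecke congruences with the full exponent.
\item Every eigenvalue of $T(\ell^2)$ on $S_{\kappa/2}(\Gamma_0(N),\overline\nu_g)$ is an $\ell$-adic unit.
\end{enumerate}
\end{corollary}

The third theorem computes the obstruction of an individual form. Let $t>0$ be squarefree and prime to $\ell$. The Shimura lift $\Sh_tf$ is a meromorphic form of weight $2\lambda$ on some $\Gamma_0(M)$ with $\ell\nmid M$. Its residues form a linear combination $Z_t(f)$ of Heegner cycles, which is a divisor when $\kappa=3$. Let $\Hp$ be the parabolic de Rham cohomology of weight $2\lambda$ and level $M$ over $\Ql$, with Frobenius $\varphi$ and subspace $\Fil=S_{2\lambda}(\Gamma_0(M))$. The $\ell$-adic Abel--Jacobi image $\AJ(Z_t(f))$ lies in $\Hp/\Fil$. These objects are recalled in Section~\ref{sec:lifts}. A superscript ``$\no$'' denotes the non-ordinary part for the Hecke operator $T(\ell)$.

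\begin{theorem}\label{thm:AJ}
The Frobenius induces an isomorphism $\Fil^\no\to(\Hp/\Fil)^\no$. For every $f\in\M^!_\chi$,
\begin{equation}\label{eq:AJ}
\bigl(\ell^w+\mu^2-\mu T(\ell)\bigr)\AJ(Z_t(f))^\no=\varphi\bigl(\Sh_t\Omega(f)\bigr)\quad\text{in }\Hp/\Fil,
\end{equation}
and the operator on the left is invertible. Hence some form in $f+\M$ satisfies the Hecke congruences with the full exponent if and only if $\AJ(Z_t(f))^\no=0$ for all $t$.
\end{theorem}

\begin{remark}\label{rem:converse}
The obstruction also applies to the coefficient congruences themselves. If the second relation in \eqref{eq:coeff} holds with $e=w$, then $\Omega(f)=0$.
\end{remark}

\begin{remark}
The correction $u$ has $\ell$-adic coefficients, and we do not decide when it is algebraic. We do not treat harmonic forms with nonzero shadow. For $\kappa\ge5$, we do not prove that the vanishing of $\AJ(Z_t(f))$ is equivalent to that of a derivative of an $L$-function.
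\end{remark}

Theorem~\ref{thm:obstruction} comes from a linear recurrence in the finite-dimensional space $\M$. Theorem~\ref{thm:AJ} comes from reading that recurrence in rigid cohomology. For Theorem~\ref{thm:surjective}, we express $\Omega$ as a residue pairing with an overconvergent form of the dual weight $2-\kappa/2$. If $\Omega$ were not surjective, a related form would vanish on a residue class modulo $\ell$. Analytic continuation, in the manner of Buzzard \cite{Buzzard}, would then make it classical, in contradiction with the residue theorem.

The applications are stated in Section~\ref{sec:applications}. Section~\ref{sec:prelim} treats expansions at the cusps and recurrences, and Section~\ref{sec:lifts} treats Shimura lifts and their cohomology classes. The main results are proved in Section~\ref{sec:proofs} and the applications in Section~\ref{sec:appproofs}.

\section{Examples and applications}\label{sec:applications}
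\subsection{Ramanujan's tau function}
Take the space of weight $13/2$ on $\Gamma_0(4)$ with trivial character, so that $w=11$.

\begin{corollary}\label{cor:tau}
Let $\ell$ be an odd prime. The largest exponent that can be attained for every principal part satisfying \eqref{eq:W} is
\[
11-\min\{v(\tau(\ell)),11/2\}.
\]
In particular, congruences modulo $\ell^{11m}$, up to a bounded factor, are always attainable if and only if $\ell\nmid\tau(\ell)$.
\end{corollary}

For $\ell=3,5,7$ these exponents are $9,10,10$.

\subsection{Central derivatives of elliptic curves}
Let $A/\mathbb Q$ be an elliptic curve of prime conductor $p$ and root number $-1$, and let $\ell\nmid2p$ be a supersingular prime for $A$. Let $D\equiv1\pmod4$ be positive and squarefree, with $\left(\frac Dp\right)=1$ and $\ell\nmid D$. Take a weakly holomorphic Jacobi form of weight $2$ and index $p$ whose polar part is nonzero and involves only the discriminant $D$. If its theta components are $h_j$, put
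\[
f_D(\tau)=\sum_{j\bmod2p}h_j(4p\tau).
\]
This form has weight $3/2$ on $\Gamma_0(4p)$. It satisfies \eqref{eq:W} with $\chi=\left(\frac D\ell\right)$.

\begin{corollary}\label{cor:elliptic}
The $A$-isotypic component of $\Omega(f_D)$ vanishes if and only if $L'(A,\chi_D,1)=0$. In particular, its vanishing does not depend on the supersingular prime $\ell$.
\end{corollary}

For example, let $p=37$ and $\ell=17$. The Jacobi cusp forms of weight $2$ and index $37$ form a line, which corresponds to $A\colon y^2+y=x^3-x$, and $a_{17}(A)=0$. The best exponent in $f_D+\M$ is therefore $1$ if $L'(A,\chi_D,1)=0$, and $1/2$ otherwise. The second case holds for $D=1$. According to the computations in \cite[\S8]{BO}, the first holds for $D=1489$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Hecke operators and duality at the cusps}
A \emph{dual form} is a form of weight $2-\kappa/2$ and multiplier $\nu_g$. Let $\mathcal F$ and $\mathcal F^*$ be the spaces of formal Laurent expansions, one at each cusp of $\Gamma_0(N)$, of the type of $\M^!$ and of the dual type. Pair them by
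\[
\langle x,y\rangle=\sum_{\text{cusps}}\operatorname{Res}\bigl(xy\,dq/q\bigr).
\]
The formula for the Hecke operator at the cusps \cite[Theorem 18]{Wang} reads
\[
T=U+\ell^{\lambda-1}J+\ell^wV\qquad\text{on }\mathcal F.
\]
Here $U$, $J$, $V$ replace $a_c(n)$ by $a_{\ell^2c}(\ell^2n)$, $\epsilon(h_cn)a_c(n)$, and $a_{\bar\ell^2c}(n/\ell^2)$ respectively, where $\ell\bar\ell\equiv1\pmod{dN}$. The same formula in the dual weight, multiplied by $\ell^w$, gives an operator
\[
T^*=\ell^wU+\ell^{\lambda-1}J^*+V\qquad\text{on }\mathcal F^*,
\]
where $J^*$ multiplies the coefficient of index $n$ by $\epsilon(-h_cn)$. It preserves dual forms. We have $UV=1$ and $UJ=JV=0$, and likewise for $J^*$. The map $c\mapsto\ell^2c$ permutes the cusps and preserves widths. Hence $U$ and $V$ are adjoint, and so are $T$ and $T^*$.

The residue theorem and Serre duality, applied after multiplying or dividing by $g$, give the following facts.
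\begin{enumerate}
\item[(D1)] $\M^!$ is orthogonal to the weakly holomorphic dual forms.
\item[(D2)] An element of $\mathcal F$ with only negative exponents is the principal part of a form in $\M^!$ if and only if it is orthogonal to the dual cusp forms.
\item[(D3)] An element of $\mathcal F^*$ with only nonpositive exponents is the nonpositive part of a weakly holomorphic dual form if and only if it is orthogonal to $\M$.
\end{enumerate}

Let $\|f\|=\sup|a(n)|$, where $|\cdot|$ is the $\ell$-adic absolute value. This number bounds the coefficients of $f$ at every cusp. Also, at each cusp $g$ is a power of $q$ times an invertible integral power series. Both facts are in \cite[Lemma 16]{Wang}.

The eigenvalues of $T$ on $\M$ are integral. On constant terms $T=U+\ell^wV$, where $U$ is an invertible isometry, so $\N$ consists of cusp forms. Unary theta series of weight $3/2$ have the unit eigenvalues $\pm(1+\ell)$. By the Shimura correspondence and Deligne's bound, the eigenvalues of $T$ on $\N$ are therefore real numbers of size at most $2\ell^{w/2}$. Consequently
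\begin{equation}\label{eq:P}
\Pi:=\ell^w+\mu^2-\mu T=\mu\bigl(\chi(\ell^\lambda+\ell^{\lambda-1})-T\bigr)\quad\text{is invertible on }\N.
\end{equation}

\subsection{Approximation and recurrences}
\begin{lemma}\label{lem:approx}
Let $f\in\M^!_\chi$ have principal part $x\in\mathcal F$. Then $F_m(f)$ has principal part $\ell^{wm}V^mx$, and there are $x_m\in\M$ with $F_m(f)=x_m+O(\ell^{wm})$.
\end{lemma}
\begin{proof}
Write $F_m=F_m(f)$. Then
\begin{equation}\label{eq:Frec}
F_0=f,\qquad F_1=(T-\mu)f,\qquad F_{m+1}=TF_m-\ell^wF_{m-1}\quad(m\ge1).
\end{equation}
Condition \eqref{eq:W} gives $Ux=0$ and $Jx=\chi x$. The first assertion follows by induction, as in \cite[Lemma 22]{Wang}.

Scale $f$ so that its coefficients lie in the ring of integers $\mathcal O$ of a sufficiently large finite extension of $\mathbb Q_\ell$. The curve $X_1(8N)$ is smooth and proper over $\mathcal O$. Let $\mathcal L$ be the line bundle on it whose sections are the forms of weight $(\kappa+r)/2$ with order at least that of $g$ at each cusp. By the $q$-expansion principle and the first assertion, $gF_m$ defines a section of $\mathcal L/\ell^{wm}$.

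The obstruction to lifting this section lies in the torsion of $H^1(\mathcal L)$, which is killed by some $\ell^C$ independent of $m$. Thus $\ell^CgF_m$ is congruent modulo $\ell^{wm}$ to a section of $\mathcal L$. Average over $\Gamma_1(8N)\backslash\Gamma_0(N)$, which costs another bounded power of $\ell$, and divide by $\ell^Cg$.
\end{proof}

In the next lemma, $W$ is any finite-dimensional $\Ql$-space and $T$ is any operator on it with integral eigenvalues. On the ordinary part $W^{\mathrm{ord}}$, Hensel's lemma gives $T=\alpha+\beta$, where $\alpha$ and $\beta$ are polynomials in $T$, $\alpha\beta=\ell^w$, and $\alpha$ has unit eigenvalues.

\begin{lemma}\label{lem:rec}
\begin{enumerate}
\item[(a)] If $x_m\in W$ and $x_{m+1}-Tx_m+\ell^wx_{m-1}=O(\ell^{wm})$, then $x_m=T_my+T_{m-1}z+O(\ell^{wm})$ for some $y,z\in W$.
\item[(b)] We have $T_my+T_{m-1}z=O(\ell^{wm})$ if and only if $y\in W^{\mathrm{ord}}$ and $z=-\alpha y$.
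\end{enumerate}
\end{lemma}
\begin{proof}
Put $X_m=(x_m,x_{m-1})$ and $\mathsf A=\left(\begin{smallmatrix}T&-\ell^w\\1&0\end{smallmatrix}\right)$. Then $X_{m+1}=\mathsf AX_m+E_m$ with $E_m=O(\ell^{wm})$. Split $W^2=W_0\oplus W_1$, where the eigenvalues of $\mathsf A$ have valuation less than $w$ on $W_0$ and equal to $w$ on $W_1$. We have $\dim W_1=\dim W^{\mathrm{ord}}$.

On $W_1$ the powers of $\ell^{-w}\mathsf A$ are bounded, so the component of $X_m$ is $O(\ell^{wm})$. On $W_0$ the powers of $\ell^w\mathsf A^{-1}$ tend to zero. There $\mathsf A^{-m}X_m$ has a limit $X$, and
\[
X_m-\mathsf A^mX=-\sum_{j\ge m}\mathsf A^{m-j-1}E_j=O(\ell^{wm}).
\]
This proves (a). It also shows that an exact solution of the recurrence is $O(\ell^{wm})$ precisely when its initial vector lies in $W_1$. By dimension, these are the solutions $(T_m-\alpha T_{m-1})y=\beta^my$ with $y\in W^{\mathrm{ord}}$.
\end{proof}

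\section{Shimura lifts and Frobenius}\label{sec:lifts}
For $f\in\M^!$, the form $f(d\tau)$ lies in Shimura's space of level $d^2N$ with the real character $\psi=\left(\frac{2d\Delta}{\cdot}\right)$. Put $\psi_t(n)=\psi(n)\left(\frac{(-1)^\lambda t}{n}\right)$, so that $\psi_t(\ell)=\epsilon(t)$. Up to its constant term, the Shimura lift is
\[
\Sh_tf=\sum_{n\ge1}\Bigl(\sum_{\delta\mid n}\psi_t(\delta)\delta^{\lambda-1}a(tn^2/\delta^2)\Bigr)q^n.
\]
It does not increase the size of the coefficients of positive index, and $\Sh_tT=T(\ell)\Sh_t$.

We use the extension of Shimura's theorem due to Borcherds \cite[Theorems 6.2 and 14.3]{Borcherds}, in the form for arbitrary level given by Li and Zemel \cite{LZ}. The lift is a meromorphic form of weight $2\lambda$ on some $\Gamma_0(M)$ with $\ell\nmid M$, and it is holomorphic at the cusps. Its poles are roots of positive definite integral binary forms $Q$, and its polar part at such a point is that of a constant multiple of $Q(z,1)^{-\lambda}$. The discriminants are polar exponents of $f$, up to factors prime to $\ell$. Under \eqref{eq:W} they are therefore prime to $\ell$.

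If $h\in\M$ and $\Sh_th=0$ for all $t$ prime to $\ell$, then $h$ is supported on multiples of $\ell$. Since $\ell$ does not divide the level, \cite[Theorem 1]{SS} gives
\begin{equation}\label{eq:detect}
\Sh_th=0\text{ for all $t$ prime to $\ell$}\quad\Longrightarrow\quad h=0.
\end{equation}

Let $\mathcal Q$ be the space of series $\sum_{n\ge1}b(n)q^n$ with bounded coefficients, modulo those for which $b(n)/n^w$ is bounded. We write $\sim$ for equality in $\mathcal Q$, ignoring constant terms. The operator $V_\ell\colon q\mapsto q^\ell$ is invertible on $\mathcal Q$, and $T(\ell)=V_\ell^{-1}+\ell^wV_\ell$ there.

\begin{lemma}\label{lem:coh}
Let $f\in\M^!_\chi$. There is a finite-dimensional space $H$, with an automorphism $\varphi$, containing classes $[F]$ for $F=\Sh_tf$ and for $F\in M_{2\lambda}(\Gamma_0(M))$. There is also a linear map $\iota\colon H\to\mathcal Q$ with $\iota[F]=F$ and $\iota\varphi=\ell^wV_\ell\iota$. They have the following properties.
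\begin{enumerate}
\item[(a)] There is a $\varphi$-stable decomposition $H=\Hp\oplus H'$. On $\Hp$ we have $\varphi^2-T(\ell)\varphi+\ell^w=0$, and the eigenvalues of $\varphi$ have complex absolute value $\ell^{w/2}$. On $H'$ they have absolute value $\ell^\lambda$ or $\ell^w$. If $\kappa=3$, then $\varphi$ is semisimple on $H'$.
\item[(b)] We have $\Hp^\no=\Fil^\no\oplus\,\varphi\Fil^\no$, and $\iota$ is injective on $\Hp^\no$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $M\ge5$, work on $Y_1(M)$, and take invariants under the diamond operators. Remove from $Y_1(M)_{\mathbb F_\ell}$ the supersingular points and the closed points below the poles of $\Sh_tf$. Let $H$ be the first rigid cohomology of this curve with coefficients in $\operatorname{Sym}^{2\lambda-2}$ of the $H^1$ of the universal elliptic curve.

By Coleman's description \cite[\S5]{Coleman}, $H$ is the space of overconvergent forms of weight $2\lambda$ on this locus, regular at the cusps, modulo the image under $(q\,d/dq)^w$ of those of weight $2-2\lambda$. The Frobenius is $\ell^wV_\ell$. The version with additional residue discs removed is also used in \cite{Bordignon}. Overconvergent forms have bounded $q$-expansions, so the $q$-expansion defines $\iota$.

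The Gysin sequence embeds $H/\Hp$ in the sum of the residue spaces. These have weight $2\lambda$ at the removed points and weight $2w$ at the cusps, whereas $\Hp$ has weight $w$. This gives the splitting. The quadratic relation is that of Eichler--Shimura. For $\kappa=3$, the operator $\varphi/\ell$ permutes the residues and so has finite order on $H'$. This proves (a).

Suppose that $G_1,G_2\in\Fil^\no$ and $G_1+V_\ell G_2\sim0$. Form the polynomials $T_m$ from $T(\ell)$. For $\ell\nmid n$, the coefficient of $q^{\ell^mn}$ in $G_1+V_\ell G_2$ is that of $q^n$ in $T_mG_1+T_{m-1}G_2$. The coefficients prime to $\ell$ determine a holomorphic form of level $M$, so $T_mG_1+T_{m-1}G_2=O(\ell^{wm})$. Lemma~\ref{lem:rec}(b) gives $G_1=G_2=0$. Since $\dim\Hp^\no=2\dim\Fil^\no$, this proves (b).
\end{proof}

We now recall the cycles. The residue of $Q(z,1)^{-\lambda}(X-zY)^{2\lambda-2}dz$ at the root of $Q$ is a nonzero multiple of $Q(X,Y)^{\lambda-1}$. Up to a scalar, this is the de Rham class of the Heegner cycle in the fibre of the Kuga--Sato variety. We let $Z_t(f)$ be the linear combination of Heegner cycles whose classes are the residues of $\Sh_tf$. For $\kappa=3$ it is the residue divisor, including the cusps.

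The $\ell$-adic Abel--Jacobi image of such a cycle is computed from the Gysin sequence. It is the difference of two classes with the given residues, one in the $\lambda$-th step of the Hodge filtration and the other in the Frobenius-stable complement of $\Hp$. See \cite{Nekovar} and \cite[\S3]{BDP}. This description applies to one point at a time, together with a cusp if $\kappa=3$, and our points are defined over unramified extensions of $\mathbb Q_\ell$. A form of weight $2\lambda$ with poles of order at most $\lambda$ lies in the $\lambda$-th step. Therefore
\begin{equation}\label{eq:AJdef}
\AJ(Z_t(f))=[\Sh_tf]_{\mathrm{par}}\bmod\Fil,
\end{equation}
where the subscript denotes projection to $\Hp$ along $H'$. We use \eqref{eq:AJdef} to fix the sign of $\AJ$. For $\kappa=3$, the map $\AJ$ is the $\ell$-adic logarithm on the Jacobian, up to sign.

\section{Proofs of the main results}\label{sec:proofs}
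\subsection{The obstruction}
\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
By \eqref{eq:Frec}, the forms $x_m$ of Lemma~\ref{lem:approx} satisfy the hypothesis of Lemma~\ref{lem:rec}(a). Taking $u=y$ and $\Omega=z+\mu y$, we obtain \eqref{eq:normal} with some $\Omega\in\M$. By Lemma~\ref{lem:rec}(b), the only freedom is
\[
(u,\Omega)\longmapsto\bigl(u+y,\ \Omega+(\mu-\alpha)y\bigr),\qquad y\in\M^{\mathrm{ord}}.
\]
Hence the component of $\Omega$ in $\N$ is unique. If $\kappa\ge5$, then $\mu-\alpha$ is invertible, and we can remove the ordinary component. If $\kappa=3$, we can arrange that $\Omega=\Omega^\no+\Omega'$, where $\Omega'$ lies in the generalized eigenspace of $T$ for $\chi(1+\ell)$.

For any $\kappa$, apply $\Sh_t$ to \eqref{eq:normal} and compare the coefficients prime to $\ell$, as in the proof of Lemma~\ref{lem:coh}(b). The result is
\begin{equation}\label{eq:key}
(1-\mu V_\ell)\Sh_t(f-u)\sim V_\ell\Sh_t\Omega.
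\end{equation}

We use this to show that $\Omega'=0$ when $\kappa=3$. In $\mathcal Q$, the form $G=\Sh_t\Omega'$ is killed by a power of $(1-\chi V_\ell)(1-\chi\ell V_\ell)$. By Lemma~\ref{lem:coh}(a), the second factor is invertible on $\iota(H)$. Moreover, the generalized $\chi$-eigenspace of $V_\ell$ in $\iota(H)$ is an eigenspace and lies in $\iota(H')$. It contains $G$, while $\Sh_t\Omega^\no$ lies in $\iota(\Hp)$. Projecting \eqref{eq:key} to this eigenspace gives $G\sim0$. Then $T_mG=O(\ell^m)$, so $G=0$ by Lemma~\ref{lem:rec}(b). This holds for all $t$, and \eqref{eq:detect} gives $\Omega'=0$.

It remains to find the best exponent. For $y\in\M$,
\[
F_m(f-u-y)=-T_my+T_{m-1}(\Omega+\mu y)+O(\ell^{wm}).
\]
Let $\Omega_a\ne0$ be the component of $\Omega$ for an eigenvalue $a$. Let $\alpha_a,\beta_a$ be the roots of $X^2-aX+\ell^w$, with $v(\alpha_a)\le v(\beta_a)$. Then $v(\beta_a)=w-\min\{v(a),w/2\}$.

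For every $y$, the $a$-component of the main term is a nonzero solution of the recurrence. The powers of $\beta_a\mathsf A^{-1}$ are bounded on that component, so this solution is not $O(\ell^{em})$ for any $e>v(\beta_a)$. On the other hand, $\alpha_a\ne\mu$ by \eqref{eq:P}. The choice $y_a=\Omega_a/(\alpha_a-\mu)$ makes the $a$-component equal to $-\beta_a^my_a$. Thus $y=\sum_ay_a$ attains the exponent $w-s(f)$.
\end{proof}

\subsection{The Abel--Jacobi formula}
\begin{proof}[Proof of Theorem~\ref{thm:AJ}]
The first assertion is Lemma~\ref{lem:coh}(b). Put
\[
\xi=[\Sh_t(f-u)]^\no_{\mathrm{par}},\qquad G=\Sh_t\Omega(f)\in\Fil^\no.
\]
By \eqref{eq:AJdef}, $\xi$ represents $\AJ(Z_t(f))^\no$. Indeed, the non-ordinary part of the class of the holomorphic form $\Sh_tu$ lies in $\Fil$.

The eigenvalues of $\varphi$ on $\Hp^\no$ differ from those on $\Hp^{\mathrm{ord}}$ in valuation, and from those on $H'$ in complex absolute value. So the projection of $H$ to $\Hp^\no$ is a polynomial in $\varphi$. Apply the same polynomial in $\ell^wV_\ell$ to \eqref{eq:key}. Since $\iota$ is injective on $\Hp^\no$, we obtain
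\[
(\ell^w\varphi^{-1}-\mu)\xi=G.
\]
Multiply by $\varphi-\mu$ and use $\varphi+\ell^w\varphi^{-1}=T(\ell)$. This gives
\[
\bigl(\ell^w+\mu^2-\mu T(\ell)\bigr)\xi=\varphi G-\mu G,
\]
which is \eqref{eq:AJ}. The operator on the left is invertible by Deligne's bound, as in \eqref{eq:P}. Hence $\AJ(Z_t(f))^\no=0$ if and only if $\Sh_t\Omega(f)=0$. The last assertion follows from \eqref{eq:detect} and Theorem~\ref{thm:obstruction}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:converse}]
Let $\mu'=\epsilon(t)\ell^{\lambda-1}$. For $\ell\nmid n$, the coefficient of $q^{\ell^mn}$ in $(1-\mu'V_\ell)\Sh_tf$ is
\[
\sum_{\delta\mid n}\psi_t(\delta)\delta^{\lambda-1}a(t\ell^{2m}n^2/\delta^2).
\]
The assumed recurrence therefore gives $(1-\mu V_\ell)(1-\mu'V_\ell)\Sh_tf\sim0$. Both factors are invertible on $\iota(\Hp)$, so $[\Sh_tf]^\no_{\mathrm{par}}=0$ for all $t$. Now apply Theorem~\ref{thm:AJ}.
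\end{proof}

\subsection{A classicality criterion}
The ordinary locus of the rigid curve $X_0(N\ell)$ has two parts, on which the subgroup of order $\ell$ is multiplicative or \'etale. Let $\W$ be the complement of the \'etale part. It is connected, and its cusps, which we call multiplicative, correspond to the cusps of $X_0(N)$. By a \emph{dual form on $\W$} we mean $gK$, where $K$ is a rigid analytic form on $\W$ of the even weight $2-(\kappa+r)/2$, meromorphic at the cusps. As usual, we add auxiliary $\Gamma_1(8N)$-structure and take invariants. Such a form is \emph{classical} if it comes from a weakly holomorphic form on $\Gamma_0(N\ell)$.

By our hypotheses on $\ell$, the eta-quotient $\gamma(\tau)=g(\tau)/g(\ell^2\tau)$ is a modular unit on $\Gamma_0(N\ell^2)$. We have
\[
U(gK)=g\cdot U_\ell^2(\gamma K).
\]
Thus $U$ is the usual correspondence $U_\ell^2$ on $X_0(N\ell)$, with each branch multiplied by a modular unit. It acts on classical forms and on forms on $\W$. At the multiplicative cusps it is the operator $U$ of Section~\ref{sec:prelim}.

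\begin{lemma}\label{lem:classical}
Let $C=\sum c(n)q^{n/d}$ be a dual form on $\W$. If $c(n)=0$ for all $n$ in one residue class modulo $\ell$, then $C$ is classical.
\end{lemma}
\begin{proof}
Write $C=gK$, and let $n_0$ be the residue class. Then
\begin{equation}\label{eq:relation}
\sum_{b=0}^{\ell-1}e^{-2\pi ibn_0/\ell}\,\gamma_bK_b=0,\qquad
K_b=K\Bigl(\frac{\tau+db}{\ell}\Bigr),\quad
\gamma_b=\frac{g((\tau+db)/\ell)}{g(\ell\tau)}.
\end{equation}
Each $\gamma_b$ is a translate of $\gamma(\tau/\ell)$. Hence it is a modular unit on the curve $X$ of level $\Gamma_1(8N)\cap\Gamma(\ell)$.

The special fibre of $X$ consists of $\ell+1$ irreducible Igusa curves, all meeting at the supersingular points \cite[Theorem 13.7.6]{KM}. They are indexed by the lines $L_\infty,L_0,\dots,L_{\ell-1}$ of the $\ell$-torsion, according to which line is multiplicative. Their tubes $\W_\infty,\W_0,\dots,\W_{\ell-1}$ form an admissible cover of $X$, and any two of them meet in the supersingular locus.

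Number the lines so that $\infty\in\W_\infty$ and $K_b$ is the pullback of $K$ under $E\mapsto(E/L_b,E[\ell]/L_b)$. This point lies outside $\W$ only if $E$ is ordinary and $L_b$ is multiplicative. Thus $K_b$ is defined on $\W_y$ for every $y\ne b$.

The space $\W_\infty$ is connected: it is finite and flat over $\W$, and its ordinary part is connected. So \eqref{eq:relation} holds throughout $\W_\infty$, and in particular on the supersingular locus. There it expresses $K_0$ in terms of $K_1,\dots,K_{\ell-1}$, which are defined on $\W_0$. Hence $K_0$ extends to all of $X$, with poles only at the cusps. It is algebraic by rigid GAGA. Its invariance under $\Gamma_0(N)\cap\Gamma^0(\ell)$ holds on an open set, and hence everywhere. Thus $K$ is classical.
\end{proof}

\subsection{Every obstruction occurs}
\begin{proof}[Proof of Theorem~\ref{thm:surjective}]
We may assume $\N\ne0$. We use dual forms and expansions with values in $\N$. The operator $T$ acts on their values, while $T^*$ and $U$ act on the expansions.

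\smallskip\noindent\emph{Step 1: an overconvergent dual form.}
Choose $P\in\N\otimes\mathcal F^*$, with only nonpositive exponents, such that $\langle h,P\rangle=h^\no$ for all $h\in\M$. This is possible because finitely many coefficients determine $h$. Then $(T^*-T)P$ is orthogonal to $\M$. By (D3), it is the nonpositive part of an $\N$-valued weakly holomorphic dual form $\Psi$ of level $N$. Put
\[
\mathsf Q(X)=1-TX+\ell^wX^2,\qquad\text{so that}\qquad U(T^*-T)=\mathsf Q(U).
\]
We have $\det\mathsf Q(X)=\prod_i(1-\alpha_iX)$ with all $v(\alpha_i)>0$. Since $U$ does not increase the size of coefficients, $\mathsf Q(U)$ is injective on bounded expansions.

Consider the Banach space of dual forms on a small strict neighbourhood of the multiplicative locus, with a fixed large bound on the pole orders. The operator $U$ improves overconvergence, so it is compact on this space. Each $1-\alpha_iU$ is injective, and hence bijective. There is therefore an $\N$-valued overconvergent form $B$ with
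\begin{equation}\label{eq:B}
\mathsf Q(U)B=U\Psi.
\end{equation}

Rewrite this as $B=U(\Psi+TB-\ell^wUB)$. The space $\W$ is exhausted by an admissible increasing family of regions such that $U_\ell$ carries forms on each region to forms on the next \cite[\S\S4--5]{Buzzard}. By induction, $B$ extends to $\W$. Its expansions at the multiplicative cusps are bounded. Since $\mathsf Q(U)P$ is the nonpositive part of $U\Psi$, the nonpositive part of $B$ is $P$. It follows that
\[
Y:=(T^*-T)B-\Psi\in\N\otimes\mathcal F^*
\]
has only positive exponents. By \eqref{eq:B}, $UY=0$.

\smallskip\noindent\emph{Step 2: a formula for $\Omega$.}
We claim that
\begin{equation}\label{eq:pairing}
\Omega(f)=\langle f,Y\rangle\qquad(f\in\M^!_\chi).
\end{equation}
Let $F_m=F_m(f)$ and $s_m=\langle F_m,B\rangle\in\N$. By adjointness and (D1),
\[
\langle TF_m,B\rangle=Ts_m+\langle F_m,Y\rangle.
\]
For $m\ge1$, the principal part of $F_m$ lies in the image of $V$, so $\langle F_m,Y\rangle=0$. Now \eqref{eq:Frec} gives
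\[
s_m=(T_m-\mu T_{m-1})s_0+T_{m-1}\langle f,Y\rangle.
\]
On the other hand, $B$ is bounded and $\langle h,B\rangle=h^\no$ for $h\in\M$. Thus \eqref{eq:normal} gives
\[
s_m=(T_m-\mu T_{m-1})u^\no+T_{m-1}\Omega(f)+O(\ell^{wm}).
\]
Lemma~\ref{lem:rec}(b) now proves \eqref{eq:pairing}.

\smallskip\noindent\emph{Step 3: classicality.}
Let $\Lambda$ be a linear functional on $\N$ that kills the image of $\Omega$. We must show that $\Lambda=0$. By \eqref{eq:pairing}, $\Lambda Y$ is orthogonal to $\M^!_\chi$. By (D2), there is a dual cusp form $\vartheta$ such that $\Lambda Y-\vartheta$ is orthogonal to all principal parts satisfying \eqref{eq:W}. Of course, $\vartheta=0$ if $\kappa\ge5$.

The coefficients of $\Lambda Y-\vartheta$ at infinity therefore vanish whenever $\epsilon(-n)=\chi$. At these indices $J^*=\chi$, and $V$ contributes nothing. So the same coefficients vanish for
\[
C=\Lambda\bigl((\ell^wU+\mu-T)B-\Psi\bigr)-\vartheta,
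\]
which is a dual form on $\W$. By Lemma~\ref{lem:classical}, $C$ is classical, and hence so is $UC$. Equation \eqref{eq:B} gives $UC=\Lambda(\mu UB-B)-U\vartheta$. Thus $\mu C-\ell^wUC$ differs from $\Lambda(\Pi B)$ by a classical form. With $\Lambda'=\Lambda\circ\Pi$, we conclude that $\Lambda'B$ is classical.

\smallskip\noindent\emph{Step 4: the residue theorem.}
Choose an $\N$-valued meromorphic dual form $\Phi$ of level $N$ whose nonpositive part is $P$. We allow it poles away from the cusps. Put $E=\Lambda'B-\Lambda'\Phi$. This is a meromorphic form on $\Gamma_0(N\ell)$ that vanishes at the multiplicative cusps. At infinity we have
\[
\mathsf Q(U)(B-\Phi)=U\bigl(\Psi-(T^*-T)\Phi\bigr),
\]
and the form in parentheses vanishes at every cusp. Multiply by the adjugate of $\mathsf Q(U)$ and apply $\Lambda'$. We find that $(\det\mathsf Q)(U)E$ vanishes at every cusp of $X_0(N\ell)$.

At an \'etale cusp, exactly one branch of $U$ leads to an \'etale cusp, namely the quotient by the multiplicative subgroup of order $\ell^2$. This branch replaces $q$ by $q^{\ell^2}$ and permutes the \'etale cusps. Suppose that the largest order of a pole of $E$ at these cusps, measured in $q$, is $\rho>0$. Then that of $U^jE$ is $\ell^{2j}\rho$, and the term of highest degree in $(\det\mathsf Q)(U)E$ cannot cancel. So $E$ has no pole at any cusp.

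Finally, let $h\in\N$. It is a cusp form, so $h\Lambda'B$ and $h\Lambda'\Phi$ have the same constant terms at the cusps of $X_0(N\ell)$. The first product has no other poles. The residue theorem gives
\[
0=(\ell+1)\langle h,\Lambda'P\rangle=(\ell+1)\Lambda'(h).
\]
Thus $\Lambda'=0$, and $\Lambda=0$ by \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
By Theorem~\ref{thm:obstruction}, condition (1) says that $\Omega$ is the zero map. By Theorem~\ref{thm:surjective}, this holds if and only if $\N=0$, which is condition (2).
\end{proof}

\section{Proofs of the applications}\label{sec:appproofs}
\subsection{Ramanujan's tau function}
\begin{proof}[Proof of Corollary~\ref{cor:tau}]
Take $g=\theta^{-13}$, where $\theta=\eta(2\tau)^5/(\eta(\tau)^2\eta(4\tau)^2)$. Then $R=0$, so every odd prime is allowed. The Shimura lifts of $S_{13/2}(\Gamma_0(4))$ lie in $S_{12}(\Gamma_0(2))$, which is spanned by $\eta(\tau)^{24}$ and $\eta(2\tau)^{24}$. So $T$ acts on the nonzero space $S_{13/2}(\Gamma_0(4))$ as the scalar $\tau(\ell)$. Apply Theorems~\ref{thm:obstruction} and~\ref{thm:surjective}.
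\end{proof}

\subsection{Central derivatives of elliptic curves}
\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
The forms $F_m(f_D)$ are supported on the exponents $n$ for which $-n$ is a square modulo $4p$. The holomorphic forms with this support are exactly those coming from Jacobi forms \cite[Theorem 5.6]{EZ}. Since $\M$ has finite dimension, the $x_m$ of Lemma~\ref{lem:approx} may be taken in this subspace. The same is then true of $u$ and $\Omega(f_D)$. By multiplicity one, the $A$-component of $\Omega(f_D)$ is $\omega h_A$, where $\omega\in\Ql$ and $h_A=\sum c(n)q^n$ is the eigenform attached to $A$.

By \cite{FH}, there is an odd fundamental discriminant $-t<-4$, prime to $\ell D$, with $\left(\frac{-t}{p}\right)=1$ and $L(A,\chi_{-t},1)\ne0$. Then $c(t)\ne0$ by \cite[\S II.4]{GKZ}. In place of $\Sh_t$, use the $t$-th lift for Jacobi forms of \cite{GKZ}. It differs from $\Sh_t$ only at $2$ and $p$, and has the properties used in Section~\ref{sec:lifts}, with $M=p$. So the proof of Theorem~\ref{thm:AJ} applies to it unchanged.

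This lift sends $h_A$ to a nonzero multiple of the newform of $A$. Its theta kernel is twisted by the genus character $\chi_{-t}$. By Borcherds' description of the singularities, the residue divisor of the lift of $f_D$ is therefore, away from the cusps, a nonzero multiple of
\[
\sum_Q\chi_{-t}(Q)[z_Q].
\]
Here $z_Q$ runs over the Heegner points of discriminant $-tD$ on $X_0(p)$; compare \cite[\S5]{BO}. The two orientations at $p$ are exchanged by the Fricke involution. They contribute equally to $A\otimes\mathbb Q$, because the root number is $-1$.

Let $y$ be the image of this divisor in $A$. The cusps map to torsion points, so \eqref{eq:AJ} shows that $\omega=0$ if and only if $\log_A(y)=0$. This holds if and only if $y$ is torsion. By the Gross--Zagier formula \cite{GZ}, the height of $y$ is a nonzero multiple of $L(A,\chi_{-t},1)L'(A,\chi_D,1)$. The corollary follows.
\end{proof}

\end{document}
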